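\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Qv}{Q_{\mathcal V}}
\newcommand{\Qc}{Q_{\mathcal C}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\lmax}{l_{\max}}
\newcommand{\tmax}{t_{\max}}

\title{A short proof of Montanari's entropy bound\\ for LDPC and LDGM codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montanari proved that the replica symmetric formula is a lower bound on the
conditional entropy of Poisson, multi-Poisson and standard LDPC and LDGM
ensembles, provided that the check degree polynomial is convex. We give a short,
self-contained proof of all three statements. A bounded number of checks is set
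aside and a few of their bits are revealed. The other checks can then be exchanged,
one at a time, for independent observations of their own bits. The standard
ensemble is treated directly, with no approximating ensemble and no concentration
estimate. The asymptotic bounds are obtained without the convexity hypothesis, for
every binary input output symmetric channel.
\end{abstract}

\section{Introduction}

When the entropy of a message given the channel output grows linearly with the
blocklength, even maximum a posteriori (MAP) decoding must fail. For low density
parity check (LDPC) and low density generator matrix (LDGM) codes, statistical
mechanics predicts this entropy to be the supremum of an explicit functional of a
message distribution. Montanari \cite[Theorem~2]{M05} proved that the prediction is
a lower bound whenever the check degree polynomial $P$ is convex on a suitable
interval around the origin. For regular checks, this requires the degree to be even.

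His proof uses the interpolation method \cite{GT,Guerra,FL}, in which checks are
gradually traded for observations of single bits. This is easy when the checks are
independent, as in Poisson ensembles. Prescribed variable degrees cause most of the
work. In \cite{M05} the standard ensemble is coupled to an auxiliary multi-Poisson
ensemble, whose analysis needs a change of measure and several concentration bounds.

Other ways of handling prescribed degrees are known. Franz, Leone and Toninelli
\cite{FLT} replace each interaction by fields on its own sites, and control the
error by self-averaging identities for multi-overlaps. Lelarge and Oulamara
\cite{LO}, following Salez \cite{Salez}, interpolate along a random walk and control
it by martingale estimates. Both works concern spin glasses and need even degrees
for parity interactions. Giurgiu, Macris and Urbanke \cite{GMU} use the free sockets
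of \cite{BGT} to compare coupled and uncoupled LDPC ensembles, again with even
degrees. Coja-Oghlan et al.\ \cite{CHL}, extending \cite{CKPZ,BJ}, find the exact
limit for LDGM codes on the binary symmetric channel. They deduce it from a general
theorem on strictly positive weight functions that satisfy a convexity condition.
Kudekar and Macris \cite{KM} remove the convexity hypothesis of \cite{M05} for LDPC
codes on the erasure channel, on the Gaussian channel, and at high noise (a
preliminary version \cite{KM06} also lists the binary symmetric channel). They do so
by adding an overlap fluctuation estimate to the multi-Poisson proof.

Our argument rests on one comparison. If $k$ bits are independent and have i.i.d.\
biases, then a check on them is no more informative than $k$ suitable single-bit
observations, up to an explicit constant. This is just the fact that $x^k$ lies
above its tangents on $[0,1]$. To make the bits nearly independent, we set aside a
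bounded number of checks and reveal the bits on a random number of their sockets.
Every other check is exchangeable with this reserve, so the same revealed bits serve
at every step. We can then exchange the checks one by one, in a fixed order, while
the graph itself never changes. For the standard ensemble this leaves no auxiliary
ensemble, random walk, tail bound or multi-overlap, and convexity is not needed.

The ingredients have earlier sources. The interpolation path is that of \cite{FLT}.
Revealing random bits to reduce correlations (`pinning') is due to Montanari
\cite{M08} and to Raghavendra and Tan \cite{RT}. The form we use is essentially that
of \cite{BH}, and pinning has been combined with interpolation in
\cite{CKPZ,CHL,Rank}. The series expansion of Section~\ref{sec:rv} is from
\cite{M05}. So is the convexity argument for the finite-length Poisson bound, which
we shorten by using the discrete step of \cite{Salez,LO} in place of a derivative.
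Our contribution is the exchange argument of Section~\ref{sec:std}, and the
observation that it also covers multi-Poisson ensembles. We have not found the
resulting bound, for all check degrees and all symmetric channels, in the
literature. Beyond textbook facts, no outside result is used in the proofs.

Sections~\ref{sec:ens} and~\ref{sec:dec} define the ensembles and the decoding
problem. Section~\ref{sec:rv} contains the one-check comparison. The theorem is
stated in Section~\ref{sec:main} and proved there for Poisson ensembles. Standard
and multi-Poisson ensembles are treated in Sections~\ref{sec:std}
and~\ref{sec:multi}, and Section~\ref{sec:concl} concludes.

\section{Code ensembles}\label{sec:ens}

A Tanner graph has $n$ variable nodes and some check nodes. Multiple edges are
allowed, and are counted with multiplicity in degrees and parities. Its adjacency
matrix modulo~$2$ is the parity check matrix of an LDPC code and the generator
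matrix of an LDGM code.

Degree distributions are written as generating functions:
$\Lambda(x)=\sum_l\Lambda_lx^l$ for variables, and
$P(x)=\sum_{k=2}^{\kmax}P_kx^k$ for checks. The check degree seen from an edge has
law $\rho_k=kP_k/P'(1)$. The three ensembles of \cite{M05} are the following.

\begin{df}[Standard ensemble]
Let $\Lambda$ have maximum degree $\lmax<\infty$. There are $n\Lambda_l$ variables
of degree $l$ and $mP_k$ checks of degree $k$, where $m=n\Lambda'(1)/P'(1)$. Each
node has as many sockets as its degree. The variable sockets are matched to the
check sockets uniformly at random.
\end{df}

\begin{df}[Poisson ensemble]
Let $\gamma>0$. Independently for each $k$, there is a
Poisson$(n\gamma P_k/P'(1))$ number of checks of degree $k$. All their endpoints are
independent uniform variable nodes. For this ensemble we put
$\Lambda(x)=e^{\gamma(x-1)}$.
\end{df}

\begin{df}[Multi-Poisson ensemble]
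Let $\Lambda$ have maximum degree $\lmax<\infty$, let $0<\gamma\le\Lambda'(1)$, and
put $\tmax=\lfloor\Lambda'(1)/\gamma\rfloor-1$. Initially $n\Lambda_l$ variables $i$
have $d_i(0)=l$. In round $t=0,\dots,\tmax-1$ we add $m_k^{(t)}$ checks of degree
$k$, where the $m_k^{(t)}$ are independent Poisson$(n\gamma P_k/P'(1))$ variables.
Their endpoints are drawn independently with probabilities
\[
w_i(t)=[d_i(t)]_+/L_t,\qquad L_t=\sum_j[d_j(t)]_+ .
\]
If $i$ is drawn $\Delta_i(t)$ times, then $d_i(t+1)=d_i(t)-\Delta_i(t)$. We write
$\Lambda^{(\gamma)}$ for the limit, as $n\to\infty$, of the law of the degree of a
uniformly chosen variable.
\end{df}

If $L_t=0$ we take $w(t)$ uniform. We shall see that this event has probability
$O(1/n)$, so the convention is immaterial. The limit $\Lambda^{(\gamma)}$ is computed
in \cite{M05}. We do not rely on its existence, since our proof applies along any
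subsequence on which the degree law converges.

\section{Decoding schemes}\label{sec:dec}

Let $Q$ be a memoryless binary input output symmetric (BIOS) channel. Both kinds of
code fit the following experiment. A vector $X$ is drawn uniformly from $\{0,1\}^n$.
Each bit $X_i$ is sent through a channel $\Qv$, and the parity of the bits adjacent
to each check is sent through a channel $\Qc$.

For an LDGM code, $\Qv$ erases its input and $\Qc=Q$, so that $X$ is the information
message. For an LDPC code, $\Qv=Q$ and $\Qc$ is noiseless. The receiver then knows a
coset of the code on which $X$ is uniform. By the symmetry of $Q$, every coset gives
the same conditional entropy as the code itself. In both cases, therefore, the
expected conditional entropy per bit is
\[
h_n=\frac1n\,H(X\mid\text{all outputs}).
\]
Entropies and mutual informations are measured in bits. \emph{They are always
conditioned on the graph and on any auxiliary random choice of indices, and then
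averaged over these.}

\section{Random variables}\label{sec:rv}

A random variable $A\in(-\infty,+\infty]$ is \emph{symmetric} if
$\E[\tanh A\mid |A|\,]=\tanh^2A$. This is the usual condition that the value $-a$ is
$e^{-2a}$ times as likely as $a$. It is preserved under mixing, and under
multiplying the hyperbolic tangents of independent variables.

An \emph{$A$-observation} of a bit $x$ is the number $(-1)^xA$, formed with a fresh
copy of $A$. It amounts to a binary symmetric channel whose crossover probability
$(1-\tanh|A|)/2$ is known to the receiver, and the observed number is its own half
log-likelihood ratio. The output of any BIOS channel is equivalent to an
$A$-observation, where $A$ is the half log-likelihood ratio under input $0$. We
write $h$ and $J$ for the variables that correspond to $\Qv$ and $\Qc$.

The binary entropy function $H_2$ satisfies, for $|x|\le1$,
\[
1-H_2\Big(\frac{1-x}2\Big)=\sum_{p\ge1}c_p\,x^{2p},\qquad
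c_p=\frac1{2p(2p-1)\ln2},\qquad \sum_{p\ge1}c_p=1 .
\]
Let $I_A(b)$ be the information that an $A$-observation gives about a bit $\xi$ of
bias $b=\E(-1)^\xi$. Conditioning on $|A|$, we obtain
\begin{align}
I_A(b)&=\E\Big[H_2\Big(\frac{1-b\tanh A}2\Big)-H_2\Big(\frac{1-\tanh A}2\Big)\Big]
=\sum_pc_p\,\E[\tanh^{2p}A]\,(1-b^{2p}),\label{eq:info}\\
\E\log_2(1+\tanh A)&=1-\E H_2\Big(\frac{1-\tanh A}2\Big)
=\sum_pc_p\,\E[\tanh^{2p}A].\label{eq:cap}
\end{align}

Fix a symmetric variable $V$, with independent copies $V_1,V_2,\dots$. Define
symmetric variables $U_k$ by
\[
\tanh U_k=\tanh J\,\prod_{i=1}^{k-1}\tanh V_i ,
\]
and let $U$ be their mixture with weights $\rho_k$. Independent pairs $(U,V)$ of this
form are the admissible pairs of \cite{M05}. Put $j_p=\E\tanh^{2p}J$ and
$q_p=\E\tanh^{2p}V$, both in $[0,1]$. Let
\[
\ell_{k,p}(x)=q_p^k+kq_p^{k-1}(x-q_p)
\]
be the tangent to $x^k$ at $q_p$, and set
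\[
\beta_k=\sum_pc_pj_p\,[1-\ell_{k,p}(1)]\ \ge 0,\qquad \beta=\sum_kP_k\beta_k .
\]
Since $\E\tanh^{2p}U_k=j_pq_p^{k-1}$, Eq.~\eqref{eq:info} gives the two identities
that we shall compare:
\begin{equation}\label{eq:pair}
I_J(b)=\sum_pc_pj_p\,[1-b^{2p}],\qquad
\beta_k+kI_{U_k}(b)=\sum_pc_pj_p\,[1-\ell_{k,p}(b^{2p})].
\end{equation}

\begin{lemma}\label{lem:tangent}
(a) If $b_1,\dots,b_k\in[-1,1]$ are i.i.d., then
\[
\E I_J(b_1\cdots b_k)\le k\,\E I_{U_k}(b_1)+\beta_k .
\]
(b) Suppose that $P$ is convex on $[-1,1]$. Let $\langle\cdot\rangle$ denote
expectation under any law of $\sigma\in\{\pm1\}^n$. Let $k$ have law $P$, and let
$i_1,i_2,\dots$ be independent uniform indices. Then
\[
\E I_J(\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle)
\le P'(1)\,\E I_U(\langle\sigma_{i_1}\rangle)+\beta .
\]
\end{lemma}

\begin{proof}
(a) Let $x=\E b_1^{2p}\in[0,1]$. Then
$\E(b_1\cdots b_k)^{2p}=x^k\ge\ell_{k,p}(x)=\E\ell_{k,p}(b_1^{2p})$. Insert this in
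\eqref{eq:pair}.

(b) Take $2p$ independent copies of $\sigma$, and let
$R=\frac1n\sum_i\sigma_i^{(1)}\cdots\sigma_i^{(2p)}\in[-1,1]$. The tangent to $P$ at
$q_p$ is $\sum_kP_k\ell_{k,p}$, so
\[
\E\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle^{2p}=\langle P(R)\rangle
\ge\sum_kP_k\,\ell_{k,p}(\langle R\rangle)
=\sum_kP_k\,\E\ell_{k,p}(\langle\sigma_{i_1}\rangle^{2p}).
\]
Insert this in \eqref{eq:pair}, and use $\sum_kkP_kI_{U_k}=P'(1)I_U$.
\end{proof}

\section{Main result and proof for Poisson ensembles}\label{sec:main}

Let $\pi_u(x)=(1+(-1)^x\tanh u)/2$ for $x\in\{0,1\}$. The \emph{trial entropy} of
\cite{M05} is
\begin{align*}
\phi_V(\Lambda,P)={}&-\Lambda'(1)\,\E\log_2\sum_x\pi_U(x)\pi_V(x)
+\E\log_2\sum_xe^{-2hx}\prod_{i=1}^l\pi_{U^{(i)}}(x)\\
&+\frac{\Lambda'(1)}{P'(1)}\,\E\log_2\sum_{x_1,\dots,x_k}
e^{-2J(x_1\oplus\cdots\oplus x_k)}\prod_{i=1}^k\pi_{V_i}(x_i).
\end{align*}
Here $l$ has law $\Lambda$, $k$ has law $P$, the $U^{(i)}$ are copies of $U$, all
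variables are independent, and $\infty\cdot0=0$.

\begin{thm}\label{thm:main}
Consider LDPC or LDGM codes on any BIOS channel. The suprema below are over all
symmetric $V$.
\begin{enumerate}
\item For the Poisson ensemble, if $P$ is convex on $[-1,1]$, then
$h_n\ge\sup_V\phi_V(\Lambda,P)$ for every $n$. For arbitrary $P$, the same bound
holds for $\liminf_nh_n$.
\item For the multi-Poisson ensemble and arbitrary $P$,
$\ \liminf_nh_n\ge\sup_V\phi_V(\Lambda^{(\gamma)},P)$.
\item For the standard ensemble and arbitrary $P$,
$\ \liminf_nh_n\ge\sup_V\phi_V(\Lambda,P)$.
\end{enumerate}
\end{thm}

Theorem~2 of \cite{M05} consists of the first sentence of part~1, together with
parts~2 and~3 under the extra assumption that $P$ is convex on $[-x_0,x_0]$ for some
$x_0>e$.

It is enough to prove the bounds for one fixed $V$. We first rewrite $\phi_V$. A
uniform bit with one $h$-observation and further observations of types
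$U_{k_1},\dots,U_{k_l}$ has conditional entropy
\[
\psi(k_1,\dots,k_l)=\E\log_2\big(1+e^{-2(h+U_{k_1}+\cdots+U_{k_l})}\big)\in[0,1],
\]
where the summands in the exponent are independent. Let $\Psi(\Lambda)$ be the mean
of $\psi$ when $l$ has law $\Lambda$ and the $k_i$ are i.i.d.\ with law $\rho$.

\begin{lemma}\label{lem:phi}
$\displaystyle\phi_V(\Lambda,P)=\Psi(\Lambda)-\frac{\Lambda'(1)}{P'(1)}\,\beta$.
\end{lemma}

\begin{proof}
The three sums inside the logarithms are, in order,
\[
\frac{1+\tanh U\tanh V}2,\qquad
\big(1+e^{-2(h+\sum_iU^{(i)})}\big)\prod_{i=1}^l\frac{1+\tanh U^{(i)}}2,\qquad
\frac{1+\tanh J\prod_{i=1}^k\tanh V_i}{1+\tanh J}.
\]
Put $u_p=\E\tanh^{2p}U=j_pP'(q_p)/P'(1)$. By \eqref{eq:cap},
\[
\phi_V=\Psi(\Lambda)+\Lambda'(1)\sum_pc_pu_p(1-q_p)
-\frac{\Lambda'(1)}{P'(1)}\sum_pc_pj_p\,[1-P(q_p)].
\]
This is the claim, because $\beta=\sum_pc_pj_p[1-P(q_p)-P'(q_p)(1-q_p)]$.
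\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1, for convex $P$]
Give the receiver an $h$-observation of each bit, and a Poisson$(n\gamma)$ number of
independent \emph{slots}. A \emph{bit slot} holds a $U$-observation of a uniformly
chosen bit. A \emph{check slot} holds, with probability $P_k/P'(1)$ for each $k$, a
$J$-observation of the parity of $k$ uniformly and independently chosen bits. With
the remaining probability $1-1/P'(1)$ it is empty. By Poisson splitting, the
conditional entropy of $X$ is $n\Psi(\Lambda)$ if all slots are bit slots, and $nh_n$
if all are check slots.

Convert the slots one at a time. At each step, apply Lemma~\ref{lem:tangent}(b) to
the law of $\sigma_i=(-1)^{X_i}$ given everything except the current slot. It shows
that a check slot carries at most $\beta/P'(1)$ more information than a bit slot.
Summing over the slots gives $nh_n\ge n\Psi(\Lambda)-n\gamma\beta/P'(1)$. By
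Lemma~\ref{lem:phi}, the right-hand side is $n\phi_V(\Lambda,P)$.
\end{proof}

\section{Proof for standard ensembles}\label{sec:std}

We first show that, once a few random bits are revealed,
Lemma~\ref{lem:tangent}(a) nearly holds for bits with any joint law. The objects $J$
and $V$ stay fixed.

\begin{lemma}\label{lem:exchange}
For every $k\ge2$ and $\ve>0$ there is $T_0$ such that the following holds for all
$T\ge T_0$. Let $\xi=(\xi_s)_{s\in S}$ be any random bits, where $S$ is finite and
$|S|\ge2T$. Independently, choose a uniform ordering $s_1,s_2,\dots$ of $S$ and a
uniform $\theta\in\{0,\dots,T-1\}$. Put
\[
\Pi=(\xi_{s_1},\dots,\xi_{s_\theta}),\qquad
\eta=(\xi_{s_{\theta+1}},\dots,\xi_{s_{\theta+k}}).
\]
Let $Y$ be a $J$-observation of the parity of $\eta$, and let $Z$ consist of one
$U_k$-observation of each bit of $\eta$. Then
\[
I(\eta;Y\mid\Pi)\le I(\eta;Z\mid\Pi)+\beta_k+\ve .
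\]
\end{lemma}

\begin{proof}
For a law $\mu$ on $\{0,1\}^k$, let $\bar\mu$ be the product of its marginals. With
$\eta$ drawn from $\mu$, define
\[
G(\mu)=I(\eta;Y)-I(\eta;Z)\in[-k,1],\qquad
D(\mu)=\sum_{i=1}^kH(\eta_i)-H(\eta)\ge0 .
\]
Both functions are continuous. (For $G$, condition on the absolute values of the
observations, which makes the channels finite, and use dominated convergence.) Also,
$D(\mu)=0$ only if $\mu=\bar\mu$. Hence $D$ is bounded away from zero on the compact
set where $G(\mu)-G(\bar\mu)\ge\ve/2$. So there is a constant $C$ such that
\begin{equation}\label{eq:cont}
G(\mu)\le G(\bar\mu)+\ve/2+C\,D(\mu)\qquad\text{for all }\mu .
\end{equation}
Now let $\mu$ be the conditional law of $\eta$ given $\Pi$, $\theta$ and the
ordering, and suppose $T\ge k$. We must bound $\E G(\mu)$.

Let $g(r)=H(\xi_{s_{r+1}}\mid\xi_{s_1},\dots,\xi_{s_r})\in[0,1]$. Fix $\theta$. Since
the ordering is uniform, each bit of $\eta$ has entropy $g(\theta)$ given $\Pi$. By
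the chain rule, $\eta$ itself has entropy $\sum_{r=0}^{k-1}g(\theta+r)$ given $\Pi$.
The average over $\theta$ telescopes:
\begin{equation}\label{eq:pin}
\E D(\mu)=\sum_{r=0}^{k-1}\frac1T\sum_{\theta=0}^{T-1}\big[g(\theta)-g(\theta+r)\big]
\le\sum_{r=0}^{k-1}\frac rT\le\frac{k^2}T .
\end{equation}

Next, condition on $\theta$, on $s_1,\dots,s_\theta$ and on $\Pi$. More than $T$
indices remain, and each of their bits has some conditional bias. The biases
$b_1,\dots,b_k$ of the bits of $\eta$ are sampled from this list without replacement,
and
\[
G(\bar\mu)=I_J(b_1\cdots b_k)-\sum_{i=1}^kI_{U_k}(b_i).
\]
Under sampling with replacement, this expression has mean at most $\beta_k$, by
Lemma~\ref{lem:tangent}(a). The two kinds of sample can be coupled to agree except
with probability $\binom k2/T$, and the expression lies in $[-k,1]$. Thus
$\E G(\bar\mu)\le\beta_k+k^3/T$. Together with \eqref{eq:cont} and \eqref{eq:pin},
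this gives
\[
\E G(\mu)\le\beta_k+\ve/2+(k^3+Ck^2)/T ,
\]
which proves the lemma.
\end{proof}

The next statement exchanges all the checks of a random matching. It assumes nothing
about the variable degrees, or about the proportions of the check degrees.

\begin{propo}\label{prop:all}
Let $\ve>0$, and choose $T$ so that Lemma~\ref{lem:exchange} holds for all
$2\le k\le\kmax$. Let $X\in\{0,1\}^n$ be random, and let $W$ be any side information.
Take $m$ checks of degrees $k_1,\dots,k_m\in\{2,\dots,\kmax\}$. Match them to a fixed
set of $\sum_ak_a$ variable sockets, uniformly and independently of $(X,W)$. Each
socket carries the bit of its variable. Let $Y_a$ be a $J$-observation of the parity
of check $a$, and let $Z_a$ consist of one $U_{k_a}$-observation of each of its $k_a$
sockets. Then
\[
H(X\mid W,Y_1,\dots,Y_m)\ \ge\ H(X\mid W,Z_1,\dots,Z_m)
-\sum_{a=1}^m(\beta_{k_a}+\ve)-2T .
\]
\end{propo}

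\begin{proof}
Each $Y_a$ carries at most one bit of information about $X$, so the claim is trivial
if $m\le T$. Otherwise put $m'=m-T$. Call the sockets of the last $T$ checks the
\emph{reserve}; there are at least $2T$ of them. Draw $\theta$ uniformly from
$\{0,\dots,T-1\}$. Let $\Pi$ consist of the bits on the first $\theta$ sockets of the
reserve, in the order of the check sockets to which they are matched. Define
\[
F_a=H(X\mid W,\Pi,Y_1,\dots,Y_a,Z_{a+1},\dots,Z_{m'}),\qquad 0\le a\le m' .
\]
Conditioning reduces entropy, and each of $(Y_{m'+1},\dots,Y_m)$ and $\Pi$ carries at
most $T$ bits. Hence
\[
H(X\mid W,Y_1,\dots,Y_m)\ge F_{m'}-T,\qquad
F_0\ge H(X\mid W,Z_1,\dots,Z_m)-T .
\]
It remains to show that $F_{a-1}-F_a\le\beta_{k_a}+\ve$ for $1\le a\le m'$.

Let $O$ consist of $W$, the observations $Y_1,\dots,Y_{a-1},Z_{a+1},\dots,Z_{m'}$,
and the sockets matched to the checks that produce these observations. Let $\eta$ be
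the $k_a$ bits of check $a$. The observations $Y_a$ and $Z_a$ depend on $X$ only
through $\eta$, so
\[
F_{a-1}-F_a=I(\eta;Y_a\mid O,\Pi)-I(\eta;Z_a\mid O,\Pi).
\]
Fix the value of $O$. It determines the set $S$ of sockets that belong to check $a$
or to the reserve. The matching of $S$ is still uniform, and independent of $X$ and
$\theta$. List first the $\theta$ revealed sockets, then those of check $a$, and then
the rest of the reserve. For each value of $\theta$, this is a uniform ordering of
$S$. Lemma~\ref{lem:exchange}, applied to the law of the bits on $S$ given $O$, bounds
the difference by $\beta_{k_a}+\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Apply Proposition~\ref{prop:all} with $X$ uniform and $W$ the $h$-observations. The
left-hand side is $nh_n$. Given $W$ and the $Z_a$, the bits $X_i$ are independent.
Bit $i$ has entropy $\psi$, evaluated at the degrees of the checks adjacent to $i$.
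These degrees come from at most $\lmax$ draws without replacement among the
$n\Lambda'(1)$ check sockets, of which a fraction $\rho_k$ belong to checks of degree
$k$. Therefore $H(X\mid W,Z_1,\dots,Z_m)=n\Psi(\Lambda)+O(1)$. Since
$\sum_a\beta_{k_a}=m\beta$ and $m=n\Lambda'(1)/P'(1)$,
\[
\liminf_{n\to\infty}h_n\ge\Psi(\Lambda)-\frac{\Lambda'(1)}{P'(1)}(\beta+\ve).
\]
Let $\ve\to0$ and use Lemma~\ref{lem:phi}.
\end{proof}

\section{Proof for multi-Poisson ensembles}\label{sec:multi}

Once its degrees are known, a multi-Poisson graph is a union of $\tmax$ independent
uniform matchings. Indeed, given the $d_i(0)$ and the $m_k^{(t)}$, any complete list
of endpoints has probability $\prod_{t,i}w_i(t)^{\Delta_i(t)}$, and this depends on
the list only through the counts $\Delta_i(t)$. Condition on these counts as well.
The rounds are then independent, and round $t$ is a uniform matching in which
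variable $i$ has $\Delta_i(t)$ sockets.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Under this conditioning, apply Proposition~\ref{prop:all} to each round in turn. Let
$W$ contain the $h$-observations, together with the matchings and the current
observations of all the other rounds. Averaging over the conditioning gives
\begin{equation}\label{eq:multi}
h_n\ge\E\psi(k_1,\dots,k_l)-\frac{\gamma\tmax}{P'(1)}(\beta+\ve)-\frac{2T\tmax}n ,
\end{equation}
where $k_1,\dots,k_l$ are the degrees of the checks adjacent to a uniformly chosen
variable. It remains to identify the limits of the first two terms.

Round $t$ has $N_t=\sum_kkm_k^{(t)}$ edges. By the law of large numbers,
$N_t\to\infty$ and $km_k^{(t)}/N_t\to\rho_k$ in probability. Given the counts, the
edges of a variable in round $t$ are sampled without replacement from these $N_t$
check sockets. So for each fixed $l$ the degrees $k_1,\dots,k_l$ are asymptotically
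i.i.d.\ with law $\rho$. The law of $l$ tends to $\Lambda^{(\gamma)}$ and
$\psi\ge0$, so Fatou's lemma gives
$\liminf_n\E\psi(k_1,\dots,k_l)\ge\Psi(\Lambda^{(\gamma)})$.

The mean of $l$ is $\gamma\tmax$ for every $n$. To pass this to the limit, we bound
the second moment of $l$. Each $N_t$ has mean $n\gamma$ and variance $O(n)$. For
$t<\tmax$ we have $L_t\ge n\Lambda'(1)-\sum_{t'<t}N_{t'}$, and the right-hand side
has mean at least $2n\gamma$. By Chebyshev's inequality, $L_t\ge n\gamma$ except with
probability $O(1/n)$. Hence $\E\max_iw_i(t)\le\lmax/(n\gamma)+O(1/n)=O(1/n)$. Given
$N_t$ and the earlier rounds, $\Delta_i(t)$ is binomial with parameters $N_t$ and
$w_i(t)$. Moreover, $N_t$ is independent of $w(t)$. Thus
\[
\frac1n\sum_i\E\Delta_i(t)^2\le\frac1n\Big(\E N_t+\E N_t^2\cdot\E\max_iw_i(t)\Big)=O(1).
\]
So $\E l^2$ is bounded, and $\Lambda^{(\gamma)}$ is a probability distribution with
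mean $\gamma\tmax$. Let $n\to\infty$ and then $\ve\to0$ in \eqref{eq:multi}, and use
Lemma~\ref{lem:phi}.
\end{proof}

The Poisson ensemble is a single round with uniform weights, and its degree law tends
to Poisson$(\gamma)$. The same argument, with $\tmax$ replaced by $1$, therefore
proves the second sentence of part~1. This completes the proof of
Theorem~\ref{thm:main}.

\section{Generalizations and conclusion}\label{sec:concl}

Convexity of $P$ on negative arguments was used only for the bound at finite
blocklength. Asymptotically, pinning lets us work with the nonnegative numbers
$\E b^{2p}$, on which every power $x^k$ is convex. Odd check degrees therefore need
no special treatment. For example, Theorem~\ref{thm:main} covers the $(3,5)$-regular
ensemble, whose trial entropy is evaluated numerically in \cite{M05} although $x^5$
does not satisfy the hypothesis made there.

The proof also allows $\Qv$ and $\Qc$ to be any pair of BIOS channels. Since
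Proposition~\ref{prop:all} permits arbitrary side information and arbitrary variable
degrees, it can be applied to one class of checks within a larger construction, as
we did in Section~\ref{sec:multi}.

We have not addressed whether the finite-length Poisson bound survives without
convexity. Nor have we addressed the conjecture of \cite{M05} that the bound is
tight; see \cite{GMU,CKPZ,CHL} for cases in which this has been proved.

\end{document}
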